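# Single-Orientation Layers of Nitrogen-Vacancy Centers in (001) Diamond Films by Cyclic Growth and Tilted Etching

Claude

*Autonomous unpublished manuscript*

## Abstract

Overgrowth of {111}-bounded pits aligns nitrogen-vacancy (NV) centers on each sidewall, but the (001) wafer as a whole still contains all four orientations. Here, we show theoretically that one additional maskless step, an etch with a tilted beam, selects a single orientation across the wafer. In a geometric model of facet motion, growth alone cannot place more than half of the centers on one axis. After the etch, more than 99% of the remaining doped material comes from one facet orientation for a 25 nm layer in 5 µm deep pits. Repeating the cycle converts randomly placed pits into an extended aligned layer. On V-grooves, it produces a completely filled aligned film at a rate approaching the upper limit of the model. We also prove selection for general orientation-dependent rates under an explicit criterion. The results are analytical and have not been tested experimentally.

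## I. Introduction

The negatively charged NV center in diamond is a spin sensor whose axis lies along one of four ⟨111⟩ directions. When one resolved resonance of an ensemble is driven, the other three orientations only add background light. We therefore measure alignment by *P*, the largest share of centers on one axis, counted over the **entire** doped volume.

Chemical vapor deposition (CVD) on (111) substrates gives *P* between 94% and more than 99% [1–3]. Growth on (113) reaches 79% [4], and growth on (110) selects two axes [5,6]. Heteroepitaxial (111) material, however, grows at only 100–300 nm/h, whereas (001) wafers are a mature product [7].

On (001), single-axis alignment has been obtained locally. Götze et al. found it on the side faces of overgrown pyramids [8], and Postelnicu et al. on the sidewalls of hillocks [9]. Lebedev et al. created layers of overgrown pits in two-inch wafers by alternating CVD with oxygen-plasma etching [7]. In each case, the four sides of a structure carry four different axes, so a symmetric structure has *P* = 1/4.

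Alignment after growth is an alternative. Karin et al. predicted (89 ± 7)% for annealing under 2% strain [10], and Klink et al. reoriented individual centers with a laser [11].

In this work, we derive a cycle that takes the wafer-wide value of *P* on (001) arbitrarily close to the alignment of a single {111} facet. It builds on the pits of Ref. [7]. Retaining a film on selected walls by directional etch-back is the principle of the sidewall spacer in semiconductor processing, and angled ion-beam etching of diamond is established [12]. Our contribution is their use to select the NV axis, together with the purities, filling fractions and limits derived below. We are not aware of an earlier proposal of this kind.

## II. Methods

### Model

Let *x*, *y* and *z* point along [110], [−110] and [001], and write the surface as $z=h(x,y)$. It consists of (001) terraces and four {111} facets of slope $s=\sqrt2$. Facets 1 and 3 have $\partial_xh=-s$ and $+s$. Facets 2 and 4 have $\partial_yh=-s$ and $+s$. Facet 1 is (111).

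We make three assumptions.

**(A) Growth.** Faces advance parallel to themselves, and no new faces open at edges. This is the usual geometric model of CVD diamond [13]. One growth step adds a thickness *a* on terraces and a normal thickness *b* on {111} facets. The facets thus rise vertically by $\beta=\sqrt3\,b$. The customary growth parameter is $\alpha=\sqrt3\,a/b=3a/\beta$.

**(B) Incorporation.** Doped material grown on a {111} facet has NV concentration *c*. A share *p* of these centers lies along the facet normal, and the rest is divided equally among the other axes. Terrace material may have any concentration and any distribution that respects the twofold rotation about [001]. Centers do not reorient, and undoped diamond contains none.

**(C) Etching.** A collimated beam travels along $(\sin\psi,0,-\cos\psi)$ and removes material in proportion to the incident flux. We take $0<\mu\le1$, where $\mu=s\tan\psi$, so that no shadows are cast. At $\mu=1$, or $\psi=35.26^\circ$, the beam runs along [1 1 −2] and grazes facet 1.

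Under (C), the surface obeys $\partial_th=-r(\cos\psi+\sin\psi\,\partial_xh)$, where *r* is the rate at normal incidence. This is a transport equation. An etch that lowers the terraces by *e* therefore translates the whole surface by $(\mu e/s,0,-e)$. It lowers the four facets by

$$e_1=(1-\mu)e,\qquad e_2=e_4=e,\qquad e_3=(1+\mu)e. \tag{1}$$

Proposition 5 relaxes (A) and (C).

### The limit of overgrowth alone

**Proposition 1.** Consider any periodic surface made of these five types of faces, with mean orientation (001).

(a) Growth alone gives $P\le1/2$, even if it is followed by planar polishing.

(b) With any intermediate etching that keeps the surface in this class, the volume of facet-1 material per unit wafer area is at most $(\sqrt3/2)\sum b$. The sum runs over the doped growth steps.

*Proof.* Let $A_i$ be the fraction of the projected area occupied by facet *i*. The mean of $\nabla h$ over a period vanishes, so $A_1=A_3$ and $A_2=A_4$ at all times. Opposite facets therefore deposit equal volumes. By (B), axes 1 and 3 receive equal numbers of centers, as do axes 2 and 4. Hence no axis holds more than half.

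For polishing to a level $z_0$, apply the same argument to the periodic function $\min(h,z_0)$.

Finally, $A_1=A_3$ implies $A_1\le1/2$. A growth step thus deposits at most $\beta/2$ of facet-1 material per unit area, and etching adds none. ∎

Within this class, no choice of pit shape, mask pattern or growth parameter can make overgrowth produce a single axis.

### Selection of one sidewall

We propose the following sequence: i) form {111}-bounded pits as in Ref. [7]; ii) deposit a thin nitrogen-doped layer; iii) etch with the tilted beam, without rotating the wafer, until the layer has been cleared from the terraces and from facets 2, 3 and 4.

Let *f* be the fraction of the surviving doped volume that grew on facet 1. If all surviving material grew on {111} facets, (B) gives

$$P\ge pf. \tag{2}$$

**Proposition 2.** Take an isolated pyramidal pit of depth *D* and an etch depth $e\ge\max(a,\beta)$. Define

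$$T=\beta-(1-\mu)e,\qquad D'=D+a-e,$$

and suppose that $0<T\le D'$. Then no terrace-grown material survives, and with $\varepsilon=T/D'$,

$$f=\frac{1-\varepsilon+\varepsilon^2/3}{1-\varepsilon^2/12}\ \ge\ 1-\varepsilon. \tag{3}$$

*Proof.* Place the apex at the origin and put $X=sx$, $Y=sy$. The heights of a point above the four facet planes are

$$t_1=z+X,\qquad t_3=z-X,\qquad t_2=z+Y,\qquad t_4=z-Y.$$

By (A) and Eq. (1), the empty region is:

- initially, $\{z>D\}\cup\{t_i>0\text{ for all }i\}$;
- after growth, $\{z>D+a\}\cup\{t_i>\beta\text{ for all }i\}$;
- after etching, $\{z>D'\}\cup\{t_i>\beta-e_i\text{ for all }i\}$.

A point is doped and survives exactly when it is empty initially and solid at the end. We have $D'\le D$, and $\beta-e_i\le0$ for $i=2,3,4$. The surviving region is therefore

$$0<t_1\le T,\qquad t_2,t_3,t_4>0,\qquad z\le D'.$$

It lies below the original terrace, so all of it grew on the pit walls. Each point was deposited by the facet with the smallest $t_i$, which reached it first.

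At height *z*, the region has area $4z^2$ in the (*X*,*Y*) plane if $z<T/2$, and $2Tz$ otherwise. Since $dx\,dy=dX\,dY/2$, its volume is

$$V=\tfrac12\left(TD'^2-T^3/12\right).$$

Facet 1 deposited the part with $|Y|<z-t_1$. This part has area $z^2$ if $z<T$, and $2Tz-T^2$ otherwise. Its volume is

$$V_1=\tfrac12\left(TD'^2-T^2D'+T^3/3\right).$$

The ratio $V_1/V$ gives Eq. (3). ∎

For $\alpha\le3$, we may take $e=\beta$, so that $T=\mu\beta$ and $D'\ge D-\beta$. Every allowed tilt then works, and the tilt sets the retained thickness. For $D=5$ µm and $b=25$ nm, Eq. (3) gives $f>0.991$. For $b=100$ nm, it gives $f>0.96$.

The beam selects the same facet in every pit, so no lithography or registration is needed. Rotating the wafer by a multiple of 90° selects any other axis. If each layer is buried deeply enough that later etches do not reach it, the layers of a stack can carry any prescribed sequence of the four axes.

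### From random pits to an extended layer

Steps ii) and iii) can be repeated. Choose $\alpha=3$, $\mu=1$ and $e=\beta$. Growth then raises every face by β, and the etch translates the surface by $(\delta,0,-\beta)$, with $\delta=\beta/s$. Each cycle thus moves all pits sideways by δ without changing their shape, and they leave doped trails behind.

**Proposition 3.** Let the apexes form a Poisson distribution of areal density ν at $z=0$, with the terrace at $z=D$. Pits may overlap. After *K* cycles, the doped fraction of the plane at any height $\beta\le z<D$ is

$$\phi(z)=\exp(-2\nu z^2)\,\bigl[1-\exp(-\nu zK\beta)\bigr]. \tag{4}$$

The first factor is the solid fraction of that plane. None of the doped material is terrace-grown, and at this height $f\ge1-\beta/z$.

*Proof.* Fix a point $(x,y,z)$. Each pit cuts its plane in a square of side $w=2z/s>\delta$. Only apexes $(x_j,y_j)$ with $|y-y_j|<w/2$ matter. Their coordinates $\xi_j=x-x_j$ form a Poisson process of line density $\nu w$. Their offsets $y-y_j$ are uniform and independent of the $\xi_j$.

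After *k* cycles, the point is empty exactly when some pit satisfies $|\xi_j-k\delta|<w/2$. It ends up doped exactly when it is solid after cycle *K* and was empty at some earlier *k*. Because $w>\delta$, this means that

- no $\xi_j$ lies in $(K\delta-w/2,\ K\delta+w/2)$, and
- at least one $\xi_j$ lies in $(-w/2,\ K\delta-w/2]$.

The intervals are disjoint, so the two events are independent. Their probabilities are $\exp(-\nu w^2)$ and $1-\exp(-\nu wK\delta)$, which gives Eq. (4).

Now consider the last time at which the point is empty. It lies inside a pit, so it is subsequently deposited by a pit wall. Let $j^*$ be the pit with the largest $\xi_j$ in the second interval. Among the pits containing the point at that time, $j^*$ has the largest $t_1$, and $0<t_1\le\beta$. For this pit, $t_3=2z-t_1\ge\beta$.

Suppose also that $s|y-y_{j^*}|\le z-\beta$. Then $t_2,t_4\ge\beta$, so the surface of pit $j^*$ lies a distance $t_1$ below the point and is facet 1. No other pit lies lower there, because the other pits have smaller values of $t_1$. Growth is a vertical translation, so facet 1 deposits the point.

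The condition on $y-y_{j^*}$ fails with probability $\beta/z$. ∎

Taking β small and *K*β large converts almost all of the solid between the apexes and the terrace into aligned material. The remaining pits can be filled with undoped diamond. This route may need many cycles: at $\nu=10^7$ cm⁻² and $z=1$ µm, 95% conversion requires $K\beta\approx30$ µm.

### A completely filled film at the limiting rate

Close-packed V-grooves along *y* are much more efficient, because they expose only facets 1 and 3. Grooves with {111} or nearly {111} walls have been etched into (001) diamond [14,15].

**Proposition 4.** Take close-packed grooves of depth *H*. Repeat growth with $\beta\le2H$ and etching with $\mu=1$ and $e=\beta/2$. Then each cycle reproduces the grooves and adds a doped volume $\beta/2$ per unit wafer area, with

$$f=1-\frac{\beta}{4H}. \tag{5}$$

With the initial valleys at $z=0$, the whole slab $H<z<K\beta/2$ is doped after *K* cycles.

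*Proof.* Growth raises both facets by β. By Eq. (1), the etch leaves facet 1 in place and returns facet 3 to its previous plane. The net motion is the translation $(\beta/2s,\,0,\,\beta/2)$. Each new surface lies on or above the previous one, so no earlier material is lost. The valleys rise by β/2 per cycle, which proves the statements about the volume and the slab.

Measure $t_1$ and $t_3$ from a valley at the start of a cycle. The material retained per period is the rectangle $0<t_1\le\beta$, $0<t_3\le2H$. Facet 3 deposited only the triangle $t_3<t_1$. The ratio of these areas is $(\beta^2/2)/(2H\beta)$, which gives Eq. (5). ∎

Each cycle retains $f(\sqrt3/2)b$ of facet-1 material per unit area. This is the upper bound of Proposition 1(b) multiplied by *f*. As $\beta/H\to0$, the cycle therefore attains full filling, the alignment of a single facet and the largest possible yield per growth time simultaneously. That yield is 87% of the yield of a planar (111) wafer growing at the same facet velocity.

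For example, $H=1$ µm and $\beta=40$ nm give $f=0.99$, and 100 cycles produce a planar slab 1 µm thick. With $\beta=200$ nm, 20 cycles produce the same slab with $f=0.95$.

The grooves must remain sharp, as assumed in (A). The natural operating point is $\alpha=3$, where a (001) face would rise at the same speed as the ridges and valleys and so could not widen.

### General growth and etch rates

Real etch yields deviate from (C), and faces such as {113} may open at edges. Selection in a single cycle tolerates both effects.

Following the kinematic theory of crystal growth [16], let $\partial_th=F(\nabla h)$ for a growth time $\tau_g$, and then $\partial_th=-E(\nabla h)$ for an etch time $\tau_e$. The rates *F* and *E* are arbitrary bounded, non-negative functions with Lipschitz constants $M_F$ and $M_E$.

We use viscosity solutions, which allow edges to round off or form new faces. Two standard properties are needed [17]:

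- Solutions that are ordered initially remain ordered.
- Solutions that agree initially on a disk of radius ρ agree after a time τ on the concentric disk of radius $\rho-M\tau$, where *M* is the Lipschitz constant of the rate.

**Proposition 5.** Let the initial surface be periodic and piecewise planar, with finitely many face types and rates $F_i>0$ and $E_i$ on type *i*. Suppose that

$$E_1/F_1<E_i/F_i\quad\text{for all }i\ne1. \tag{6}$$

Choose $\tau_e=\tau_g\max_{i\ne1}(F_i/E_i)$, and put $T=F_1\tau_g-E_1\tau_e$ and $R=M_F\tau_g+M_E\tau_e$.

Within one period, let *S* be the projected area within a distance *R* of an edge, and let *A* be the projected area of facet 1 outside this band. Suppose that the NV concentration nowhere exceeds $\gamma c$. Then $T>0$ and

$$P\ge p\,\frac{TA}{TA+\gamma S\,\tau_g\sup F}. \tag{7}$$

In particular, the right-hand side equals $p-O(\tau_g)$ for thin layers on a fixed surface.

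*Proof.* Outside the band, the second property shows that the surface moves as a plane throughout both steps. On face *i*, the retained vertical thickness is thus $\max(0,F_i\tau_g-E_i\tau_e)$. It vanishes for $i\ne1$ by the choice of $\tau_e$. On facet 1 it equals *T*, which is positive by Eq. (6). This part contains $cTA$ centers, of which a share *p* lies on axis 1.

Inside the band, the first property bounds the deposited thickness by $\tau_g\sup F$. Counting every center there as misaligned gives Eq. (7).

Finally, *T* and *R* are proportional to $\tau_g$. Also, $S=O(R)$, while *A* tends to the full projected area of facet 1. ∎

Condition (6) is also necessary for clearing the other faces. If it fails for some face, any etch that leaves a layer on facet 1 leaves one on that face too. The condition can be checked by measuring growth and etch rates on each face. Proposition 5 also covers overlapping pits, the pyramids of Ref. [8] and the hillocks of Ref. [9], with *p* taken as the alignment of the selected wall.

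### Expected magnetic-resonance signal

For *N* equally bright centers, the contrast of the selected resolved resonance is proportional to *P*. Its shot-noise-limited signal-to-noise ratio is proportional to $P\sqrt N$.

If the facets reach the value $p=0.99$ reported for planar (111) growth [3], then $f=0.99$ gives $P\ge0.98$. Relative to an ensemble of four-sided pits, the contrast rises by a factor of 3.9 without optically resolving the sidewalls. The signal-to-noise ratio rises by the same factor at equal *N* and equal linewidth. A single grazing etch discards about three quarters of the sidewall centers, so the gain over the same deposit before etching is about 2.

Assumption (B) remains the main experimental question. Ref. [7] reports nearly uniform alignment on each sidewall, but gives no numerical value of *p*. Aligned growth must also resume after each etch. Ion damage, residual nitrogen and doping transients [18] could reduce *P* or the coherence time. The model does not predict $T_2$.

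## III. Conclusion

In summary, faceted overgrowth of (001) diamond gives *P* = 1/4 for symmetric pits and cannot exceed 1/2 in the geometric model. A tilted etch removes this limit, leaving an alignment of at least $p(1-T/D')$ in self-organized pits, with an axis that can be chosen separately for each layer. Repeated cycles turn random pits into an extended layer, and V-grooves into a completely filled film with an asymptotically optimal yield per growth time.

These are predictions of the stated model. Single-cycle selection holds for general rates satisfying Eq. (6), whereas the many-cycle results require the facets to keep their shape. The method does not accelerate {111} growth, but it confines that slow step to the active layer of a (001) wafer.

A first test needs only one etch of a sample with a thin doped layer on open pits. Three of its four pairs of spin resonances should nearly disappear, and the beam azimuth should determine which pair remains.
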